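\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Isotriviality of smooth families over locally symmetric varieties of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\def\A{\mathcal{A}}
\def\C{\mathbb{C}}
\def\HH{\mathbf{H}}
\def\II{\mathrm{II}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be an irreducible complex locally symmetric variety of rank $r\geq 2$, for instance $\A_r(n)$. We prove that a smooth projective family over $X$ whose fibers have good minimal models and dimension less than $r$ is birationally isotrivial. The universal Abelian variety shows that this bound is optimal. For fibers of general type and arbitrary dimension, we prove that the Albanese variety is constant, and that the family is birationally isotrivial as soon as the Albanese fibers have dimension less than $r$. The main step for the second result is a description of the non-characteristic subvarieties of Abelian schemes over $X$.
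\end{abstract}

\section{Introduction}

We work over $\C$. A \emph{family} of dimension $d$ over a smooth variety $U$ is a smooth projective morphism $f:Y\to U$ with connected fibers of dimension $d$. It is \emph{birationally isotrivial} if its fibers over some dense Zariski open subset are pairwise birational. When the fibers have ample canonical bundle, this forces all of them to be isomorphic.

\bigskip

We say that a family is \emph{good} if its geometric generic fiber has a good minimal model. This holds for fibers of general type \cite{BCHM} and for non-uniruled fibers of dimension at most $3$. It has been announced for all non-uniruled fibers in \cite{O1,O2}, which we do not use. A Zariski open subset is \emph{big} if its complement has codimension at least $2$. Let $\A_g(n)$ be a connected component of the moduli space of principally polarized Abelian varieties of dimension $g$ with level $n$ structure. For this base, our results read as follows.

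\begin{thm}\label{thm:Ag}
Let $g\geq 2$ and $n\geq 3$. A family over a big open subset of $\A_g(n)$ is birationally isotrivial in each of the following cases:
\begin{enumerate}
\item it is good, of dimension less than $g$;
\item its fibers are of general type and of maximal Albanese dimension.
\end{enumerate}
\end{thm}

The universal Abelian variety shows that the bound in the first case is optimal, and that ``general type'' cannot be removed in the second, where the dimension is arbitrary.

Both cases contain the families of curves of genus at least $2$. Their isotriviality over bases of higher rank goes back to Farb--Masur \cite{FM} and Hain \cite{Hain}, and has a differential geometric proof for compact bases \cite{LSYY}. Rapion \cite{Rap} deduced it from the vanishing of symmetric differentials on Mok's characteristic variety, and extended it to separable families over $\A_g(n)$ in large characteristic. These proofs use either the mapping class group or the positivity of the cotangent bundle of the moduli space of curves. Such positivity fails for moduli of higher dimensional varieties \cite{VZ}. We make no claim in positive characteristic.

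\bigskip

By a \emph{locally symmetric variety} we mean a quotient $X=\Gamma\backslash\Sigma$, where $\Sigma$ is a bounded symmetric domain, possibly reducible, and $\Gamma$ is a torsion free lattice in the neutral component of $\Aut(\Sigma)$. It is quasiprojective \cite{BB,Mok12}. Its \emph{rank} is that of $\Sigma$, and we call $X$ \emph{irreducible} if $\Gamma$ is an irreducible lattice. Every locally symmetric variety has a finite étale cover which is a product $X_1\times\dots\times X_l$ of irreducible ones. A family over an open subset of this product is \emph{constant along} $X_j$ if, over some dense Zariski open subset, two fibers are birational whenever their base points differ only in the $j$-th coordinate. We write $\kappa:T_{U,x}\to H^1(Y_x,T_{Y_x})$ for the Kodaira--Spencer map.

\begin{thm}\label{thm:rank}
Let $X=X_1\times\dots\times X_l$ be a product of irreducible locally symmetric varieties, and let $r$ be its rank. Let $f:Y\to U$ be a good family of dimension $d$ over a big open subset of $X$, which is constant along none of the $X_j$. Then, for general $x\in U$, the map
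\[\Sym^rT_{U,x}\to H^r(Y_x,\Lambda^rT_{Y_x}),\qquad v_1\cdots v_r\mapsto\kappa(v_1)\wedge\dots\wedge\kappa(v_r)\]
is not zero. In particular $d\geq r$.
\end{thm}

This is an analogue for families of the dimension bounds of the Zimmer program. The closest earlier statement is due to Viehweg and Zuo \cite[Corollary 6.4]{VZ}: a family of canonically polarized $d$-folds with quasi-finite moduli map cannot be parametrized by a product of more than $d$ varieties. For families of maximal variation with semiample canonical bundle, they construct, on a finite cover, a big subsheaf of $\Sym^k\Omega^1(\log)$ with $k\leq d$ \cite[Theorem 1.4]{VZ}.

We use their cyclic covers, and we restrict the resulting Higgs field to the maximal polydisks of $\Sigma$. If the theorem failed, some Hodge norm would be subharmonic along one direction of these polydisks. An ergodic argument, in the manner of Mok \cite{Mok89,Mok04}, rules this out. No assumption of maximal variation is needed, and the growth at the cusps is controlled by the Schwarz lemma.

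\bigskip

For fibers of general type over an irreducible base, only the dimension of the Albanese fibers matters.

\begin{thm}\label{thm:alb}
Let $U$ be a big open subset of an irreducible locally symmetric variety of rank $r\geq2$. Let $f:Y\to U$ be a family of varieties of general type.
\begin{enumerate}
\item The Albanese varieties of the fibers of $f$ are pairwise isomorphic.
\item If, for general $x$, the general fibers of the Albanese map of $Y_x$ have dimension less than $r$, then $f$ is birationally isotrivial.
\end{enumerate}
\end{thm}

Products of families of curves show that irreducibility is needed here. The proof rests on a rigidity theorem for subvarieties of an Abelian scheme $\A\to U$. The \emph{conormal cone} $N(Z)\subset\Omega^1_{\A}$ of an irreducible closed subvariety $Z\subset\A$ is the closure of the conormal bundle of its smooth locus. One calls $Z$ \emph{non-characteristic} if $N(Z)$ contains no non zero covector pulled back from $U$. Subvarieties that are smooth over $U$ are examples. An Abelian scheme is \emph{isotrivial} if it becomes constant on a finite étale cover. We say that it \emph{has no fixed part} if it has no non zero isotrivial Abelian subscheme on any finite étale cover.

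\begin{thm}\label{thm:nonchar}
Let $U$ be a big open subset of an irreducible locally symmetric variety of rank at least $2$. Let $Z$ be a non-characteristic subvariety of an Abelian scheme $\A\to U$.
\begin{enumerate}
\item If $\A=U\times A$, then $Z=U\times Z_0$ for a subvariety $Z_0\subset A$.
\item If $\A$ has no fixed part, then the irreducible components of a very general fiber $Z_x$ are translates of Abelian subvarieties.
\end{enumerate}
\end{thm}

To prove it, we view the normal velocity of $Z_x$ as a multivalued automorphic form, and we show that it vanishes in certain directions. This constrains the second fundamental form of $Z_x$. The first point is close to the vanishing of the spectral base proved by He, Liu and Mok \cite{HLM}.

\section{Pluricanonical forms with logarithmic growth}

\begin{defi}
Let $V$ be an affine variety with a closed embedding $z:V\to\C^N$, and set $\ell_V:=\log(3+|z|^2)$. A function $\varphi:V\to\R_{\geq0}$ has \emph{log growth} if $\varphi\leq C\ell_V^k$ for some constants $C,k$.
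\end{defi}

A function that is integral over $\C[z]$ is bounded by a power of $3+|z|^2$. So log growth does not depend on the embedding. It is preserved by pull-back, and by taking the product along the fibers of a finite étale cover.

Let $s$ be a section of $\omega_{Y/V}^{m}$ for a family $Y\to V$. We set
\[\nu_s(y):=\int_{Y_y}|s_y|^{2/m}.\]
This function is continuous on $V$. Its value at $y$ does not change if $Y_y$ is replaced by another smooth birational model.

\bigskip

Following Abramovich and Karu \cite{AK}, a morphism $h:F\to B$ of projective varieties with connected fibers is \emph{weakly semistable} if $B$ is smooth and $h$ is flat, with reduced fibers, and toroidal for boundaries satisfying $\partial F=h^{-1}(\partial B)$. The variety $F$ then has rational Gorenstein singularities, and the sheaves $h_*\omega_{F/B}^m$ are reflexive. Every surjective morphism of projective varieties with geometrically integral generic fiber becomes weakly semistable after an alteration of the base and a modification of the total space \cite[Theorem 0.3 and \S6]{AK}.

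\begin{thm}[{\cite[Theorem 1.1]{Kaw}, \cite[Theorem 3.5]{Vie}}]\label{thm:KV}
Let $h:F\to B$ be weakly semistable and of maximal variation. Suppose that its geometric generic fiber has a good minimal model. Then $h_*\omega^m_{F/B}$ is non zero and big in the sense of Viehweg for some $m>0$.
\end{thm}

Bigness means that, for every divisor $D$, some $(\Sym^kh_*\omega_{F/B}^m)^{\vee\vee}(-D)$ is generically generated by global sections. Multiplying pluricanonical forms, we then get a non zero section of $\omega_{F/B}^{km}(-h^*D)$.

Estimates of the following kind are due to Takayama \cite{Tak}.

\begin{lem}\label{lem:growth}
Let $h:F\to B$ be weakly semistable and let $s\in H^0(F,\omega_{F/B}^m)$. Let $\sigma\neq0$ be a section of a very ample line bundle on $B$ that vanishes on $\partial B$. Then $\nu_s$ has log growth on $B^0:=\{\sigma\neq0\}$.
\end{lem}

\begin{proof}
Let $F'\to F$ be a toroidal resolution. The morphism $F'\to B$ is log smooth. As the fibers of $h$ are reduced, $\omega_{F/B}$ pulls back to the determinant of the relative logarithmic cotangent bundle of $F'\to B$.

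Cover $F'$ by finitely many small polydisks with algebraic coordinates $w_i$, where $|w_i|<1$ and $\partial F'=\{w_1\cdots w_a=0\}$. We can arrange that, near the closure of each of them, this determinant is generated by the product of $d$ forms taken among the $dw_i/w_i$ ($i\leq a$) and the $dw_i$ ($i>a$), where $d$ is the dimension of the fibers.

On the part of $F_b$ lying in such a polydisk, for $b\in B^0$, the corresponding $d$ coordinates define an étale map to $\C^d$. Its number of sheets is bounded independently of $b$, by algebraicity. For $i\leq a$, the function $w_i$ divides the pull-back of $\sigma$, so $|w_i|\geq c\|\sigma(b)\|$. Hence
\[\nu_s(b)\leq C\left(1+\big|\log\|\sigma(b)\|\big|\right)^d.\qedhere\]
\end{proof}

\begin{prop}\label{prop:form}
Let $Y\to U$ be a good family. There are a dense affine open subset $U_1\subset U$, a connected finite étale cover $V\to U_1$, a smooth projective variety $B$ and a morphism $\mu:V\to B$ with the following properties.
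\begin{enumerate}
\item The fibers of $Y_V:=Y\times_UV$ over two points with the same image under $\mu$ are birational.
\item For every effective divisor $D$ on $B$, there are $m>0$ and a non zero section $s$ of $\omega^m_{Y_V/V}$ such that $\nu_s$ has log growth on $V$ and vanishes on $\mu^{-1}(D)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an algebraically closed field $\C\subset k\subset\overline{\C(U)}$ of minimal transcendence degree over which a birational model of the geometric generic fiber is defined. By weak semistable reduction, we can take for this model the geometric generic fiber of a weakly semistable morphism $h:F\to B$ with $\overline{\C(B)}=k$. Minimality says that $h$ has maximal variation, so Theorem \ref{thm:KV} applies to it.

The birational equivalence is defined over a finite extension of $\C(U)$ containing $\C(B)$. Spreading it out gives $V\to U_1$, a dominant morphism $\mu:V\to B^0$, and a birational map from $Y_V$ to $F\times_BV$ that is birational on every fiber. This proves the first point.

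Both families are smooth and projective over $V$, so they have the same relative pluricanonical forms. We take for $s$ the pull-back of a non zero section of $\omega_{F/B}^m(-h^*D)$, and we apply Lemma \ref{lem:growth}.
\end{proof}

\section{Polydisks in bounded symmetric domains}\label{sec:poly}

Let $X=\Gamma\backslash\Sigma=X_1\times\dots\times X_l$ be a product of irreducible locally symmetric varieties, of rank $r$, with its Bergman metric. Write $\Sigma=G/K$, where $G=\Aut(\Sigma)^0$ and $K$ is the stabilizer of a point $o$. The group $K$ is connected. The manifold
\[Q:=\Gamma\backslash G=Q_1\times\dots\times Q_l\]
is a principal $K$-bundle over $X$, and it has a finite $G$-invariant measure.

\bigskip

Let $\Delta$ be the unit disk. The polydisk theorem \cite[Chapter 5]{Mok89} provides a homomorphism $\SU(1,1)^r\to G$ with finite kernel and an equivariant holomorphic embedding $p:\Delta^r\to\Sigma$ with $p(0)=o$. Each of the $r$ disks lies in one irreducible factor of $\Sigma$.

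For $q=\Gamma\gamma\in Q$, let $p_q:\Delta^r\to X$ be the map $z\mapsto\Gamma\gamma p(z)$. We denote by $\delta_{q,i}:\Delta\to X$ its restriction to the $i$-th coordinate axis, and we set $v_i(q):=dp_q(\partial_i|_0)$. If $h$ belongs to the $i$-th factor $\SU(1,1)$ and $t=h\cdot0$, then
\begin{equation}\label{eq:frame}
v_k(qh)=dp_q\big(\partial_k|_{(0,\dots,t,\dots,0)}\big)\qquad(k\neq i).
\end{equation}
For $k=i$, the two sides differ by a non zero scalar.

\subsection{Integrability}

\begin{lem}\label{lem:int}
Let $X^0\subset X$ be a dense affine open subset, and set $\varepsilon(x):=\min(1,\dist(x,X\setminus X^0))$. Then $\log\ell_{X^0}$ and $\log\varepsilon$ are integrable on $X^0$.
\end{lem}

\begin{proof}
Consider a holomorphic map $(\Delta^*)^a\times\Delta^b\to X$. The Schwarz lemma, applied on the universal covers, bounds the pull-back of the Bergman metric by a multiple of the Poincaré metric. We use this in the charts of a normal crossing compactification. It shows that $\log\ell_{X^0}$, which has log-log growth, is integrable. Applied to a resolution of the hypersurface $T:=X\setminus X^0$, it shows that $T$ has finite volume.

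Let $n=\dim X$ and $0<\rho\leq1$. For $x\in X$, let $m(x)$ be the volume of the preimage of $T$ inside a ball of $\Sigma$ of radius $2\rho$ centered above $x$. By Fubini's theorem, $\int_Xm$ is the product of $\vol(T)$ by the volume of this ball, so it is $O(\rho^{2n})$. By Lelong's inequality and the homogeneity of $\Sigma$, we have $m(x)\geq c\rho^{2n-2}$ whenever $\varepsilon(x)<\rho$. Thus $\vol\{\varepsilon<\rho\}=O(\rho^2)$, and $\log\varepsilon$ is integrable.
\end{proof}

\begin{lem}\label{lem:avoid}
If $U\subset X$ is big, then $\delta_{q,i}(\Delta)\subset U$ for almost every $q\in Q$.
\end{lem}

\begin{proof}
The map $(q,t)\mapsto\delta_{q,i}(t)$ is a submersion. So the preimage of $X\setminus U$ has real codimension at least $4$ in $Q\times\Delta$, and its projection to $Q$ is negligible.
\end{proof}

\subsection{A Liouville property}

The next statement is a variant of Garnett's Liouville theorem for foliations \cite{Gar}. The constant $-\infty$ counts as a subharmonic function.

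\begin{prop}\label{prop:liouville}
Suppose that the $i$-th disk lies in the factor $X_j$. Let $Q^0\subset Q$ be the preimage of a dense Zariski open subset $X^0\subset X$. Let $\Phi:Q^0\to\R_{\geq0}$ be a smooth function such that:
\begin{enumerate}
\item $\log(1+\Phi)$ is integrable;
\item for almost every $q$, there is a subharmonic function $u_q$ on $\Delta$ with $\log\Phi(qh)=u_q(h\cdot0)$ for all $h$ in the $i$-th factor $\SU(1,1)$ such that $qh\in Q^0$.
\end{enumerate}
Then $\Phi$ takes the same value at any two points of $Q^0$ that differ only in their $Q_j$-coordinate.
\end{prop}

\begin{proof}
Set $\psi:=\log(1+\Phi)$ and $\psi_q:=\log(1+e^{u_q})$. The function $\psi_q$ is subharmonic. For $q\in Q^0$, the set $\delta_{q,i}^{-1}(X\setminus X^0)$ is discrete.

For $\rho<1$, let $m_\rho$ be the Haar measure of $\SU(1,1)$, restricted to $\{|h\cdot0|<\rho\}$ and normalized to have mass $1$. The mean value inequality gives
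\[\psi(q)\leq\int\psi(qh)\,dm_\rho(h)\]
for almost every $q$. The two sides have the same finite integral over $Q$, so they are equal almost everywhere. Letting $\rho$ tend to $1$, we find that $\psi_q$ is harmonic for almost every $q$. Where $u_q$ is finite and smooth, we have
\[\partial_t\partial_{\bar t}\psi_q=\frac{e^{u_q}}{1+e^{u_q}}\,\partial_t\partial_{\bar t}u_q+\frac{e^{u_q}}{(1+e^{u_q})^2}\,|\partial_tu_q|^2.\]
Both terms are nonnegative, so $u_q$ is constant.

Thus $\psi\in L^1(Q)$ is invariant under the $i$-th factor $\SU(1,1)$. By Moore's theorem \cite{Moore}, this noncompact group acts ergodically on $Q_j$, because the lattice defining $X_j$ is irreducible. This gives the conclusion almost everywhere, and then everywhere by continuity.
\end{proof}

\section{Variations of Hodge structure}

We write PVHS for polarized variation of Hodge structure, $\theta$ for the Higgs field and $\|\cdot\|$ for the Hodge norm. The first of the following facts comes from the curvature formula of Griffiths, and the second is the Schwarz lemma for period maps. See \cite[(7.18) and (3.17)]{Sch}.

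\begin{lem}\label{lem:griffiths}
Consider a PVHS on a disk, with coordinate $t$.
\begin{enumerate}
\item If $e$ is a holomorphic section of a graded piece of the Hodge filtration and $\theta(\partial_t)e=0$, then $\log\|e\|$ is subharmonic.
\item If the disk has radius $\rho$, then $\|\theta(\partial_t)\|\leq C/\rho$ at its center, where $C$ depends only on the Hodge numbers.
\end{enumerate}
\end{lem}

\subsection{Cyclic covers}

The following construction is that of Viehweg and Zuo \cite[\S4]{VZ}. The estimate in the third point will spare us the study of its degenerations.

\begin{prop}\label{prop:cyclic}
Let $Y\to V$ be a family of dimension $d$, and let $s$ be a non zero section of $\omega_{Y/V}^m$. There are a dense Zariski open subset $V^0\subset V$, a PVHS of weight $d$ on $V^0$ and a nowhere vanishing holomorphic section $e$ of its $(d,0)$-part with the following properties. For $y\in V^0$ and $v_1,\dots,v_k\in T_{V,y}$, set $c:=\theta(v_1)\cdots\theta(v_k)e(y)$.
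\begin{enumerate}
\item We have $\|e(y)\|^2\leq C\nu_s(y)$.
\item If $\kappa(v_1)\wedge\dots\wedge\kappa(v_k)=0$, then $c=0$.
\item Let $\varpi$ be a Kähler form on $Y_y$ in the class of a relatively ample line bundle, and let $a_i$ be a Dolbeault representative of $\kappa(v_i)$. Then
\[\|c\|^2\leq C\,\nu_s(y)\prod_{i=1}^k\sup_{Y_y}|a_i|_\varpi^2.\]
\end{enumerate}
The constant $C$ depends only on $d$ and $m$.
\end{prop}

\begin{proof}
Let $Y'$ be a projective resolution of the subvariety $\{\sigma^m=s\}$ of the total space of $\omega_{Y/V}$. It may be disconnected. It comes with a map $\pi:Y'\to Y$ of degree $m$ and with a section $\sigma$ of $\pi^*\omega_{Y/V}$. Choose $V^0$ so that, above it, $Y'$ is smooth over the base, $s_y\neq0$, and $\pi$ has degree $m$ on each fiber. We take the primitive cohomology of degree $d$ of the fibers $Y'_y$.

Pulling back forms and multiplying by $\sigma$ defines maps
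\[\rho:H^k(Y_y,\Lambda^kT_{Y_y})=H^k(Y_y,\Omega_{Y_y}^{d-k}\otimes\omega_{Y_y}^{-1})\longrightarrow H^k(Y'_y,\Omega_{Y'_y}^{d-k}).\]
Set $e:=\rho(1)$. This form is an $m$-th root of $\pi^*s$, which gives the first point.

Restrict the families to a germ of curve tangent to $v\in T_{V,y}$. The same operations map the sequence
\[0\to\Omega_{Y_y}^{p-1}\to\Omega^p_{Y}|_{Y_y}\to\Omega_{Y_y}^p\to0,\]
tensored with $\omega_{Y_y}^{-1}$, to the corresponding sequence for $Y'$. Up to sign, the connecting maps are the product with $\kappa(v)$ and the Higgs field $\theta(v)$. Therefore $c=\pm\rho(\kappa(v_1)\wedge\dots\wedge\kappa(v_k))$, and the second point follows.

For the third point, choose a Kähler form $\varpi'$ on $Y'_y$ in a relatively ample class, and set $\varpi_\epsilon:=\pi^*\varpi+\epsilon\varpi'$. The class of $\varpi_\epsilon$ extends to a flat section of type $(1,1)$. The product with it commutes with $\theta$ and kills $e$. So $c$ is primitive for every $\varpi_\epsilon$. It follows that, for every $\epsilon>0$, the number $\|c\|^2=|\int c\wedge\bar c|$ is the squared $L^2$-norm of the $\varpi_\epsilon$-harmonic representative of $c$.

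This representative has the least norm in its Dolbeault class. We compare it with $\sigma\,\pi^*(a_1\wedge\dots\wedge a_k)$. Since $\varpi_\epsilon\geq\pi^*\varpi$, pulling back does not increase the pointwise norm of a form. Hence
\[\|c\|^2\leq C\prod_i\sup|a_i|_\varpi^2\int_{Y'_y}\pi^*\big(|s_y|_\varpi^{2/m}\big)\,\varpi_\epsilon^d.\]
We conclude by letting $\epsilon$ tend to $0$.
\end{proof}

\subsection{Abelian schemes over locally symmetric varieties}\label{subsec:ab}

In this subsection and in Section \ref{sec:nonchar}, the variety $X$ is irreducible of rank $r\geq2$, the open subset $U\subset X$ is big, and $\A\to U$ is an Abelian scheme. Since $\pi_1(U)=\Gamma$, a connected finite étale cover of $U$ is again of this form, and we pass to such covers freely. In particular, we assume that all endomorphisms of the geometric generic fiber are defined over $U$. Every Abelian subvariety of a very general fiber then extends to an Abelian subscheme.

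Let $\HH$ be the PVHS with fibers $H^1(\A_x,\C)$, and let $E$ be its $(1,0)$-part. The Higgs field $\theta(v)$ maps $E_x$ to $\bar E_x$. It vanishes identically if and only if $\A$ is isotrivial.

\bigskip

Let $\tilde G$ be the algebraically simply connected cover of $G$. After passing to a subgroup of finite index, we lift $\Gamma$ to $\tilde G$. By the superrigidity theorem of Margulis (\cite{Mar}, see \cite[Theorem 16.1.4]{WM}), we can assume that $\HH$ is a sum of local systems $\rho\otimes u$, where $\rho$ is an irreducible representation of $\tilde G$ and $u$ is unitary. If $X$ is not compact, we can also assume that each $u$ is trivial \cite[\S16.4]{WM}.

Each $\rho$ underlies a homogeneous complex PVHS \cite[\S4]{Zuc}. An irreducible local system on $U$ carries at most one complex PVHS, up to a shift of the grading \cite[Proposition 1.13]{Del}. Thus $\HH$ is the restriction of a sum of homogeneous PVHSs on $X$, twisted by unitary local systems.

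An irreducible representation of $\SU(1,1)^r$ is a product of symmetric powers $\Sym^{a_i}$, and it has $1+\sum a_i$ Hodge types. As $\HH$ has only two, we get an orthogonal holomorphic decomposition on $\Delta^r$:
\begin{equation}\label{eq:split}
p_q^*E=E_0\oplus E_1\oplus\dots\oplus E_r.
\end{equation}
Here $E_0$ is constant. For $i\geq1$, the bundle $E_i$ is the $(1,0)$-part of a sum of copies of the standard PVHS of the $i$-th disk. So it has an orthogonal holomorphic frame of squared norm $1-|z_i|^2$. The map $\theta(\partial_i)$ is injective on $E_i$ and zero on the other summands.

\bigskip

Let $\mathcal S\subset\PP(T_X)$ be the set of the lines $[v_1(q)]$, for $q\in Q$. Here and below, $\PP$ denotes the space of lines. This is Mok's first characteristic bundle for the irreducible factor of $\Sigma$ that contains the first disk \cite[Chapter 6]{Mok89}. Its fibers are connected compact complex manifolds, which span the tangent spaces of this factor. If $\Sigma$ is irreducible, then $\mathcal S$ contains all the $[v_i(q)]$. By renumbering the disks, we can place the first one in any irreducible factor.

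For $[v]\in\mathcal S$, set $W_v:=\ker\theta(v)\subset E_x$. These spaces form a holomorphic vector bundle $W$ on $\mathcal S$. Let $L$ be the tautological line bundle, with fiber $\C v$.

\begin{prop}\label{prop:vanish}
For $k\geq1$, every holomorphic section of $\Sym^k(W\otimes L)^\vee$ over $\mathcal S|_U$ is zero.
\end{prop}

\begin{proof}
A section $\sigma$ extends to $\mathcal S$ by the theorem of Hartogs. Let $\Phi(q)$ be its squared norm at $[v_1(q)]$.

The function $\log(1+\Phi)$ is integrable. This is clear if $X$ is compact. Otherwise $\Gamma$ is arithmetic and $\sigma$ is a section of an automorphic vector bundle on $X$. By Koecher's principle (see \cite[\S10.14]{BB}), it has moderate growth. So $\log(1+\Phi)$ is bounded by an affine function of the distance to a base point, and this distance is integrable by reduction theory.

Along $\delta_{q,2}$, the vector field $\partial_1$ is a holomorphic frame of $L$ with constant norm, and $W=\bigoplus_{i\neq1}E_i$. So $\Phi$ restricts to a finite sum
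\[\sum_a|\varphi_a(t)|^2(1-|t|^2)^{-n_a},\]
with $\varphi_a$ holomorphic and $n_a\geq0$. Its logarithm is subharmonic. By Proposition \ref{prop:liouville}, the function $\Phi$ is constant.

Along $\delta_{q,1}$, the bundle $W$ is unitary and flat, and $L$ is the tangent bundle of the disk. So $\Phi$ restricts to $(1-|t|^2)^{2k}\sum_a|\varphi_a(t)|^2$, for other holomorphic functions $\varphi_a$. But $(1-|t|^2)^{-2k}$ is not a finite sum of squared moduli of holomorphic functions, since the matrix of its Taylor coefficients in $(t,\bar t)$ has infinite rank. Hence $\Phi=0$.
\end{proof}

\section{Non-characteristic subvarieties of Abelian schemes}\label{sec:nonchar}

We keep the setting of Subsection \ref{subsec:ab}, and we prove Theorem \ref{thm:nonchar}. Let $Z\subset\A$ be non-characteristic. It dominates $U$, since otherwise the conormal covectors of its image would pull back into $N(Z)$.

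\subsection{The Gauss map}

The components of the geometric generic fiber of $Z$ are conjugate. So their stabilizers have the same neutral component, which extends to an Abelian subscheme $\mathcal B$. The subvariety $Z/\mathcal B$ of $\A/\mathcal B$ is non-characteristic, and it suffices to prove the theorem for it. We can therefore assume that $\A\neq0$ and that \emph{the components of a very general fiber $Z_x$ have finite stabilizers}.

Let $\Lambda:=\PP(N(Z))$. As $Z$ is non-characteristic, restricting covectors to the fibers of $\A$ defines a proper morphism
\[\gamma:\Lambda\to\PP(E)\]
between irreducible varieties of the same dimension. For general $x$, the fiber $\Lambda_x$ is the union of the projectivized conormal cones of the components of $Z_x$. The next lemma is known, see \cite{Wei}.

\begin{lem}
The map $\gamma$ is generically finite and surjective.
\end{lem}

\begin{proof}
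Suppose not. Let $Z'$ be a component of a very general $Z_x$. A general point $(z,[\xi])$ of its projectivized conormal cone lies on a curve contracted by $\gamma$. The form $\xi$ vanishes on the image of this curve in $Z'$, hence on the non zero Abelian subvariety generated by the differences of its points. There are countably many Abelian subvarieties, so one of them occurs for a Zariski dense set of $(z,[\xi])$. Its Lie algebra is then everywhere tangent to $Z'$. So it stabilizes $Z'$, a contradiction.
\end{proof}

Choose a dense Zariski open subset $P^0\subset\PP(E)$ such that $\Lambda^0:=\gamma^{-1}(P^0)$ is finite étale over $P^0$ and lies above the locus where $Z\to U$ is smooth.

\bigskip

Locally on $U$, write $\A_x=\C^g/(D\Z^g+\tau(x)\Z^g)$, where $D$ is constant and $\tau$ is holomorphic and symmetric. We identify $\xi\in\C^g$ with the form $\xi\cdot dz\in E_x$. For a tangent vector $v$, let $\dot\tau$ be the derivative of $\tau$ along $v$. Differentiating the periods of $\xi\cdot dz$ shows that $\theta(v)\xi$ is the $(0,1)$-part of the cohomology class
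\begin{equation}\label{eq:class}
Dm+\tau n\longmapsto n\cdot\dot\tau\xi.
\end{equation}
In particular $W_v=\ker\dot\tau$.

A covector of $\A$ is written $\lambda=\xi\cdot dz+\eta$, with $\eta\in\Omega^1_{U,x}$. The component $\eta$ depends on the lift $z\in\C^g$ of the point. Replacing $z$ by $z+Dm+\tau n$ has the effect
\begin{equation}\label{eq:jump}
\eta(v)\longmapsto\eta(v)-n\cdot\dot\tau\xi.
\end{equation}
So $\eta(v)$ is a well defined holomorphic function on the locus where $\xi\in W_v$. It does not depend on the local presentation of $\A$ either. Indeed, on this locus it is the value of $\lambda$ on the lift of $v$ along which the real coordinates with respect to the lattice are constant.

\begin{lem}\label{lem:velocity}
There is a dense open subset of $\PP(W)|_U$ such that, for each of its points $([v],[w])$ and each $\lambda=w\cdot dz+\eta$ in $N(Z)$, we have $\eta(v)=0$.
\end{lem}

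\begin{proof}
Let $M$ be the line bundle on $\PP(W)|_U$ with fiber $(\C w\otimes\C v)^\vee$. The expression $\eta(v)$ defines a holomorphic section of the pull-back of $M$ to $\Lambda\times_{\PP(E)}\PP(W)$. This analytic space is proper over $\PP(W)|_U$.

Consider an irreducible component that maps onto $\PP(W)|_U$. The section is constant on the connected components of its fibers, so it takes finitely many values on each fiber. The elementary symmetric functions of these values are holomorphic outside a proper analytic subset, and they are locally bounded. They extend to sections of the $M^k$, that is, to sections of the $\Sym^k(W\otimes L)^\vee$ over $\mathcal S|_U$. By Proposition \ref{prop:vanish} they are zero. Hence $\eta(v)$ vanishes on this component.

It remains to remove the images of the other components.
\end{proof}

\subsection{The second fundamental form}

Near a point of $\Lambda^0$, the fiber $\Lambda_x$ is the graph of a holomorphic map $\xi\mapsto z(\xi)$. Define a bilinear form on $E_x$ by
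\[\II_\xi(\zeta,\zeta'):=\zeta\cdot\partial_{\zeta'}z(\xi).\]
As $\xi$ is conormal at $z(\xi)$, we have $\xi\cdot\partial_{\zeta'}z=0$. So $z(\xi)$ is the gradient of $\xi\cdot z(\xi)$, and $\II_\xi$ is its Hessian. In particular $\II_\xi$ is symmetric. For $[v]\in\mathcal S_x$, set $E_v:=\overline{\theta(v)E_x}\subset E_x$.

\begin{prop}\label{prop:orth}
At every point of $\Lambda^0_x$, we have $\II_\xi(E_{v'},W_v)=0$ for all $[v],[v']\in\mathcal S_x$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:diag}
\II_\xi\big(\overline{\theta(v)\xi},\,w\big)=0\qquad\text{for all }w\in W_v.
\end{equation}
We can assume that $\theta(v)\xi\neq0$. By continuity, we can also assume that $([v],[w])$ lies in the open set of Lemma \ref{lem:velocity}.

Let $x(t)=\delta_{q,1}(t)$ be a disk tangent to $v$, restricted to small $t$. By (\ref{eq:split}), the kernel of $\theta(\partial_t)$ is a flat subbundle of $\HH$ along it. So the constant vector $w\in\C^g$ stays in this kernel. Consider the map
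\[(t,b)\longmapsto[w+b\xi]\in\PP(E_{x(t)}),\qquad b\in\PP^1.\]
It sends $(t,\infty)$ into $P^0$. Pull back $\Lambda$ by this map, take the closure of the pull-back of $\Lambda^0$, and normalize. We obtain a surface which is proper and generically finite over the space of the $(t,b)$. For $t_0$ outside a discrete set, its fiber $C$ over $t_0$ is a smooth compact curve, finite over $\PP^1$. Moreover, near each point of $C$ with $b=0$, the surface has coordinates $(t,u)$ such that $b=u^e$ for some $e\geq1$.

In these coordinates we have a holomorphic family of covectors $(w+u^e\xi)\cdot dz+\eta$ of $N(Z)$, based at points $z(t,u)$. Set $\beta(t,u):=\eta(\partial_t)$. The tautological $1$-form vanishes on $N(Z)$, that is,
\[(w+u^e\xi)\cdot dz(t,u)+\beta\,dt=0.\]
Taking the exterior derivative gives
\[\partial_u\beta=-e\,u^{e-1}\,\xi\cdot\partial_tz.\]
By Lemma \ref{lem:velocity} we have $\beta(t,0)=0$. Therefore $\beta/b$ is holomorphic at $u=0$.

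On $C\setminus\{b=0\}$, normalize the covector so that its restriction to the fiber is $\xi+b^{-1}w$, and let $\chi$ be its component $\eta(\partial_t)$. Near $b=0$ we have $\chi=\beta/b$. So $\chi$ is a multivalued function on $C$ \emph{without poles}. By (\ref{eq:jump}) and $\dot\tau w=0$, its branches differ by the constants $n\cdot\dot\tau\xi$. Thus $-d\chi$ is a holomorphic $1$-form on $C$ that represents the pull-back of the class (\ref{eq:class}).

The $(0,1)$-part $\theta(\partial_t)\xi$ of this class consequently pulls back to zero on $C$, and so does its conjugate. Evaluating the conjugate form at the points $b=\infty$ gives (\ref{eq:diag}) at $x(t_0)$. Letting $t_0$ tend to $0$ proves (\ref{eq:diag}).

Now fix $x$ and a branch $z(\xi)$, defined on a ball. The triples $(\xi,v,w)$, with $\xi$ in this ball, $[v]\in\mathcal S_x$ and $w\in W_v$, form a connected complex manifold. The function
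\[\big((\xi,v,w),(\xi',v',w')\big)\longmapsto\II_\xi\big(\overline{\theta(v')\xi'},w\big)\]
is holomorphic in the first triple and antiholomorphic in the second. By (\ref{eq:diag}) it vanishes on the diagonal, so it vanishes identically.
\end{proof}

\begin{prop}\label{prop:kernel}
For very general $x$ and every $[v]\in\mathcal S_x$, the forms in $E_v$ vanish on the smooth locus of $Z_x$.
\end{prop}

\begin{proof}
It suffices to show that $E_v\subset\ker\II_\xi$ on $\Lambda^0_x$, since $\Lambda_x^0$ dominates every component of $Z_x$. If $\Sigma$ is irreducible, this follows from Proposition \ref{prop:orth}, because (\ref{eq:split}) gives $W_{v_1(q)}+W_{v_2(q)}=E_x$.

Suppose that $\Sigma$ is reducible. Let $G'$ be the simple factor of $\tilde G$ that corresponds to the first disk. Write $\HH=\HH'\oplus\HH''$, where $\HH'$ is the sum of the $\rho\otimes u$ such that $\rho$ is trivial on $G'$. This is the largest sub-PVHS whose Higgs field vanishes in the directions of $G'$, so it is defined over $\R$. Its $(1,0)$-part $E'$ is contained in $W_v$. The representations $\rho$ occurring in $\HH''$ are trivial on the other simple factors, since there are only two Hodge types.

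Let $\zeta\in E_v$. Consider an irreducible curve of $\Lambda^0_x$ lying above a line $\xi+\C\zeta$. The differences of the points of its image in $\A_x$ generate an Abelian subvariety, which is the fiber of an Abelian subscheme $\mathcal B$. By Proposition \ref{prop:orth} and the symmetry of $\II$, the forms in $E'_x$ vanish on this curve. So they vanish on $\mathcal B_x$, and the first cohomology of $\mathcal B$ is a quotient of $\HH''$.

We claim that $\mathcal B=0$. As $\Gamma$ is irreducible, its projection to $G'$ is not discrete. So there are infinitely many elements of $\Gamma$ whose projections stay in a compact set and are distinct modulo the center of $G'$. They act on the first cohomology of $\mathcal B$ by bounded integral matrices, so two of them act in the same way. If $\mathcal B\neq0$, their quotient acts trivially on some $\rho\otimes u$ with $\rho$ non trivial on $G'$. Its image under $\rho$ is then a scalar, so its projection to $G'$ is central. This is a contradiction.

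Hence $\partial_\zeta z=0$, which means that $\zeta\in\ker\II_\xi$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:nonchar})]
We apply the results above to each irreducible factor of $\Sigma$ in turn. The vectors $v$ that occur span $T_{U,x}$.

If $\A=U\times A$, then $W_v=E_x$ for every $v$. By Lemma \ref{lem:velocity} and continuity, the component $\eta$ vanishes on all of $N(Z)$. So $Z$ is tangent to the slices $U\times\{a\}$, and it is a union of such slices.

Suppose that $\A$ has no fixed part. Let $x$ be very general. The differences of the points of a component of $Z_x$ generate the fiber of an Abelian subscheme $\mathcal B$. By Proposition \ref{prop:kernel}, all the $E_v$ restrict to zero on $\mathcal B_x$. Restriction is a surjective morphism of real variations of Hodge structure, so the Higgs field of $\mathcal B$ vanishes at $x$. Since $x$ is very general, it vanishes everywhere. Thus $\mathcal B$ is isotrivial, hence zero, and the component is a point. Before the division by the stabilizer, it was a translate of an Abelian subvariety.
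\end{proof}

\section{Families of varieties}

We now prove Theorems \ref{thm:rank}, \ref{thm:alb} and \ref{thm:Ag}, in this order.

\subsection{The bound on the rank}

\begin{proof}[Proof (of Theorem \ref{thm:rank})]
We use the notation of Section \ref{sec:poly}.

\medskip

\emph{Step 1: choice of a pluricanonical form.} Take $V\to U_1$ and $\mu:V\to B$ as in Proposition \ref{prop:form}. Since $f$ is not constant along $X_j$, there is a tangent vector $v$ at a point $y\in V$, in the direction of $X_j$, with $d\mu(v)\neq0$. Choose a hyperplane section $D_j$ of $B$ through $\mu(y)$ and transverse to $d\mu(v)$. By the implicit function theorem, the image of $\mu^{-1}(D_j)$ in $\prod_{k\neq j}X_k$ contains a non empty Euclidean open set $O_j$. If $l=1$, this product is a point.

Let $s$ be the section given by Proposition \ref{prop:form} for $D=\sum_jD_j$. For $x\in U_1$, let $\nu(x)$ be the product of the $\nu_s(y)$ over the points $y\in V$ above $x$. The function $\nu$ is continuous and has log growth on $U_1$. It has a zero above each point of each $O_j$.

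Apply Proposition \ref{prop:cyclic} to $s$, and choose a dense affine open subset $X^0\subset U_1$ whose preimage lies in $V^0$. Let $Q^0\subset Q$ be the preimage of $X^0$. For $\alpha\in\N^r$ and $q\in Q^0$ above $x$, set
\[\Phi_\alpha(q):=\prod_{y\text{ above }x}\big\|\theta(v_1(q))^{\alpha_1}\cdots\theta(v_r(q))^{\alpha_r}e(y)\big\|^2.\]
These functions are real analytic. We have $\Phi_0>0$, and $\Phi_\alpha=0$ for $|\alpha|>d$. Fix an $\alpha$ with $|\alpha|$ maximal such that $\Phi_\alpha$ is not identically zero. The manifold $Q^0\times_{U_1}V$ is connected, so maximality and analyticity give, for all $i$, $q$ and $y$,
\begin{equation}\label{eq:killed}
\theta(v_i(q))\,\theta(v_1(q))^{\alpha_1}\cdots\theta(v_r(q))^{\alpha_r}e(y)=0.
\end{equation}
We will show that $\alpha_i\geq1$ for every $i$.

\medskip

\emph{Step 2: two estimates.} Choose a Kähler form on $Y$ in a relatively ample class, and a smooth splitting of $T_Y\to f^*T_U$. The splitting provides representatives of the Kodaira--Spencer classes that vary smoothly over the whole of $U$. By Proposition \ref{prop:cyclic}.3, there is a function $c$, locally bounded on $U$, such that
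\begin{equation}\label{eq:local}
\Phi_\alpha(q)\leq c(x)\,\nu(x).
\end{equation}

Let $\varepsilon$ be as in Lemma \ref{lem:int}. Each $\delta_{q,i}$ maps a disk of radius proportional to $\varepsilon(x)$ into $X^0$. So Lemma \ref{lem:griffiths}.2 gives $\|\theta(v_i(q))\|\leq C/\varepsilon(x)$. With Proposition \ref{prop:cyclic}.1, we get
\[\Phi_\alpha(q)\leq C\,\nu(x)\,\varepsilon(x)^{-N}\]
for some constants $C$ and $N$. By Lemma \ref{lem:int}, the function $\log(1+\Phi_\alpha)$ is integrable.

\medskip

\emph{Step 3: subharmonicity.} Suppose that $\alpha_i=0$, and let $X_j$ be the factor containing the $i$-th disk. Let $q\in Q^0$ be such that $\delta:=\delta_{q,i}$ takes values in $U$. By Lemma \ref{lem:avoid}, this holds for almost every $q$.

On each local lift of $\delta$ to $V^0$, consider the holomorphic section
\[\prod_{k\neq i}\theta\big(dp_q(\partial_k)\big)^{\alpha_k}\,e.\]
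By (\ref{eq:frame}) and (\ref{eq:killed}), it is killed by $\theta(\delta'(t))$. So the logarithm of its squared norm is subharmonic, by Lemma \ref{lem:griffiths}.1. Summing over the lifts gives a subharmonic function $u_q$ on $\delta^{-1}(X^0)$. Since $\alpha_i=0$, the relation (\ref{eq:frame}) gives $\log\Phi_\alpha(qh)=u_q(h\cdot0)$.

Let $t_0$ be a point of the discrete set $\Delta\setminus\delta^{-1}(X^0)$. The affine coordinates of $U_1$ pull back by $\delta$ to meromorphic functions. As $\delta(t_0)\in U$, the estimate (\ref{eq:local}) and the log growth of $\nu$ give
\[u_q(t)\leq C\log\big|\log|t-t_0|\big|\]
near $t_0$. This bound is $o(|\log|t-t_0||)$, so the singularity is removable. Thus $u_q$ extends to a subharmonic function on $\Delta$. By Proposition \ref{prop:liouville}, the function $\Phi_\alpha$ does not depend on the $Q_j$-coordinate.

\medskip

\emph{Step 4: conclusion.} Let $q\in Q^0$ lie above $O_j$. The slice in the direction of $X_j$ through its base point contains a zero $x_\infty\in U_1$ of $\nu$, and $X^0$ is dense in this slice. So there are points $q_n\in Q^0$, differing from $q$ only in the $Q_j$-coordinate, whose base points tend to $x_\infty$. By (\ref{eq:local}),
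\[\Phi_\alpha(q)=\Phi_\alpha(q_n)\longrightarrow0.\]
Hence $\Phi_\alpha$ vanishes on a non empty open set, and therefore everywhere. This contradicts the choice of $\alpha$.

So $\alpha_i\geq1$ for every $i$. By Proposition \ref{prop:cyclic}.2, the class $\kappa(v_1(q))\wedge\dots\wedge\kappa(v_r(q))$ is non zero on the dense open set where $\Phi_\alpha(q)\neq0$.
\end{proof}

\subsection{The Albanese map}

From now on, $U$ is a big open subset of an irreducible locally symmetric variety of rank $r\geq2$, and $f:Y\to U$ is a family.

\begin{lem}\label{lem:crit}
Let $a:Y\to\A$ be a $U$-morphism to an Abelian scheme, and let $Z:=a(Y)$. Then $Z$ is non-characteristic. So is every prime divisor $D\subset Z$ which meets the smooth locus of $Z$ and consists of critical values of $Y\to Z$.
\end{lem}

\begin{proof}
Let $R\subset\Omega^1_{\A}$ be the set of the covectors $\lambda$, based at a point $a(y)$, such that $\lambda\circ da_y=0$. It is closed because $a$ is proper. It contains no non zero covector pulled back from $U$, because $f$ is a submersion. It contains the conormal bundle of the smooth locus of $Z$, and hence $N(Z)$.

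Apply generic smoothness to a component of the critical locus that dominates $D$. Above a general $z\in D$, we find a critical point $y$ such that $da(T_{Y,y})$ contains $T_{D,z}$. This image is not all of $T_{Z,z}$, so it equals $T_{D,z}$. Therefore $N(D)\subset R$.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $a:Y\to\A$ be a $U$-morphism to an Abelian scheme with no fixed part. Suppose that, for every $x$, the differences of the points of $a(Y_x)$ generate $\A_x$. Then $a$ is surjective, and it is smooth over a big open subset of $\A$.
\end{prop}

\begin{proof}
Surjectivity follows from Lemma \ref{lem:crit} and Theorem \ref{thm:nonchar}.2. By the same results, a divisor of critical values would yield an Abelian subvariety of codimension $1$ in a very general fiber. On a finite étale cover of $U$, the quotient would be a non isotrivial family of elliptic curves. This contradicts Theorem \ref{thm:rank}.
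\end{proof}

We also need the following theorem of Meng and Popa.

\begin{thm}[{\cite[Theorem B]{MP}}]\label{thm:MP}
Let $a:F\to A$ be a surjective morphism from a smooth projective variety to an Abelian variety, which is smooth over a big open subset. Then, for every $m\geq1$, the sheaf $a_*\omega_F^m$ is a direct sum of torsion line bundles.
\end{thm}

The plurigenera of $F$ are then at most those of a general fiber of $a$. So if $F$ is of general type, then $A=0$.

\begin{proof}[Proof (of Theorem \ref{thm:alb})]
Both assertions can be checked on a finite étale cover of $U$. Let $\A\to U$ be the Albanese scheme of $f$. The Albanese torsor has finite order, because $f$ is projective. So there is a morphism $a:Y\to\A$ which is, on each fiber, an Albanese map followed by an isogeny.

After a finite étale base change, $\A$ has an isotrivial Abelian subscheme whose quotient $\A'$ has no fixed part. By Proposition \ref{prop:smooth}, for general $x$, the morphism $Y_x\to\A'_x$ is surjective and smooth over a big open subset. Theorem \ref{thm:MP} gives $\A'=0$. Thus $\A$ is isotrivial, which proves the first assertion.

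\medskip

For the second one, we can assume that $\A=U\times A$. By Lemma \ref{lem:crit} and Theorem \ref{thm:nonchar}.1, we have $a(Y)=U\times Z_0$. Moreover, the divisors of critical values that meet the smooth locus have the form $U\times D_0$. So there are a smooth dense open subset $T\subset Z_0$ and a big open subset $M\subset U\times T$ over which $a$ is smooth. The components of the fibers of $a$ over $M$ are of general type, and their dimension is less than $r$.

Let $\mathcal C\to M$ be the relative canonical model \cite{BCHM}. By the invariance of plurigenera \cite{Siu}, its fibers are the canonical models of the fibers of $a$. The scheme of isomorphisms between two such families of canonical models is finite and unramified over the base \cite{Kol}.

For general $z\in T$, the slice $M_z:=M\cap(U\times\{z\})$ is big in $U$. On a finite étale cover of $M_z$, the restriction of $a$ is a disjoint union of good families of dimension less than $r$. They are birationally isotrivial by Theorem \ref{thm:rank}. So the fibers of $\mathcal C$ are isomorphic over a dense open subset of $M_z$. By the finiteness of the scheme of isomorphisms, they are isomorphic over all of $M_z$.

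Choose a general $x_0\in U$, and shrink $T$ so that $\{x_0\}\times T\subset M$. Let $\mathcal C_0\to T$ be the restriction of $\mathcal C$ to $\{x_0\}\times T$. The finite unramified morphism
\[\Isom_M(\mathcal C_0\times_TM,\ \mathcal C)\to M\]
is dominant. As $M$ is smooth, a dominating component is a finite étale cover of $M$.

We have $\pi_1(M)=\pi_1(U)\times\pi_1(T)$. So, after replacing $U$ by a finite étale cover, the two families become isomorphic over $M\times_TT'$, for some Galois étale cover $T'\to T$. Comparing this isomorphism with its Galois conjugates gives a cocycle with values in $\Aut(\mathcal C_0/T)$. This group scheme is finite over $T$ and the slices $M_z$ are connected, so the cocycle does not depend on the point of $U$. Hence $\mathcal C$ is the pull-back of a family $\mathcal C_1\to T$. For general $x$, the variety $Y_x$ is birational to $\mathcal C_1$.
\end{proof}

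\begin{proof}[Proof (of Theorem \ref{thm:Ag})]
The variety $\A_g(n)$ is an irreducible locally symmetric variety of rank $g$. The first case is Theorem \ref{thm:rank} with $l=1$. The second is Theorem \ref{thm:alb}.2 with Albanese fibers of dimension $0$.
\end{proof}

We do not know whether the assumption on the Albanese fibers can be removed from Theorem \ref{thm:alb}.2.

\begin{thebibliography}{99}\small

\bibitem{AK} D. Abramovich and K. Karu. Weak semistable reduction in characteristic 0. \emph{Invent. Math.} 139 (2000).

\bibitem{BB} W. L. Baily and A. Borel. Compactification of arithmetic quotients of bounded symmetric domains. \emph{Ann. of Math.} 84 (1966).

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{Del} P. Deligne. Un théorème de finitude pour la monodromie. In \emph{Discrete groups in geometry and analysis}. Birkhäuser, 1987.

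\bibitem{FM} B. Farb and H. Masur. Superrigidity and mapping class groups. \emph{Topology} 37 (1998).

\bibitem{Gar} L. Garnett. Foliations, the ergodic theorem and Brownian motion. \emph{J. Funct. Anal.} 51 (1983).

\bibitem{Hain} R. Hain. Locally symmetric families of curves and Jacobians. In \emph{Moduli of curves and Abelian varieties}. Vieweg, 1999.

\bibitem{HLM} S. He, J. Liu and N. Mok. The spectral base and quotients of bounded symmetric domains by cocompact lattices. Preprint, 2024.

\bibitem{Kaw} Y. Kawamata. Minimal models and the Kodaira dimension of algebraic fiber spaces. \emph{J. Reine Angew. Math.} 363 (1985).

\bibitem{Kol} J. Kollár. \emph{Families of varieties of general type}. Cambridge University Press, 2023.

\bibitem{LSYY} K. Liu, X. Sun, X. Yang and S.-T. Yau. Curvatures of moduli space of curves and applications. \emph{Asian J. Math.} 21 (2017).

\bibitem{Mar} G. A. Margulis. \emph{Discrete subgroups of semisimple Lie groups}. Springer, 1991.

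\bibitem{MP} F. Meng and M. Popa. Kodaira dimension of fibrations over abelian varieties. arXiv:2111.14165.

\bibitem{Mok89} N. Mok. \emph{Metric rigidity theorems on Hermitian locally symmetric manifolds}. World Scientific, 1989.

\bibitem{Mok04} N. Mok. Extremal bounded holomorphic functions and an embedding theorem for arithmetic varieties of rank $\geq2$. \emph{Invent. Math.} 158 (2004).

\bibitem{Mok12} N. Mok. Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume. In \emph{Perspectives in analysis, geometry, and topology}. Birkhäuser, 2012.

\bibitem{Moore} C. C. Moore. Ergodicity of flows on homogeneous spaces. \emph{Amer. J. Math.} 88 (1966).

\bibitem{WM} D. W. Morris. \emph{Introduction to arithmetic groups}. Deductive Press, 2015.

\bibitem{O1} OpenAI. Log abundance in characteristic zero. Preprint, 2026.

\bibitem{O2} OpenAI. Minimal models and Mori fibre spaces for generalized log canonical $\mathbb Q$-pairs. Preprint, 2026.

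\bibitem{Rap} É. Rapion. Isotriviality of families of curves parametrized by $\A_g(n)$. arXiv:2505.03699.

\bibitem{Sch} W. Schmid. Variation of Hodge structure: the singularities of the period mapping. \emph{Invent. Math.} 22 (1973).

\bibitem{Siu} Y.-T. Siu. Invariance of plurigenera. \emph{Invent. Math.} 134 (1998).

\bibitem{Tak} S. Takayama. Singularities of Narasimhan--Simha type metrics on direct images of relative pluricanonical bundles. \emph{Ann. Inst. Fourier} 66 (2016).

\bibitem{Vie} E. Viehweg. Weak positivity and the additivity of the Kodaira dimension, II: the local Torelli map. In \emph{Classification of algebraic and analytic manifolds}. Birkhäuser, 1983.

\bibitem{VZ} E. Viehweg and K. Zuo. Base spaces of non-isotrivial families of smooth minimal models. In \emph{Complex geometry (Göttingen, 2000)}. Springer, 2002.

\bibitem{Wei} R. Weissauer. On subvarieties of abelian varieties with degenerate Gauss mapping. Preprint, 2011.

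\bibitem{Zuc} S. Zucker. Locally homogeneous variations of Hodge structure. \emph{Enseign. Math.} 27 (1981).

\end{thebibliography}

\end{document}
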